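\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{\nu}}
\newcommand{\TT}{\mathcal{T}_{\nu}}

\begin{document}

\title[A short proof for the stationary ES-BGK model in a slab]{A short proof of existence and uniqueness for the stationary ellipsoidal BGK model in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bang and Yun on the stationary ellipsoidal BGK model in a slab at large Knudsen number. One maximum principle for a scalar linear equation shows both that the solution map is invariant and that it is contractive. The proof needs no condition on the tangential momentum of the inflow data.
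\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the stationary ellipsoidal BGK (ES-BGK) equation
\begin{equation}\label{ESBGK}
v_1\frac{\partial f}{\partial x}=\frac{\rho}{\tau}\big(\M(f)-f\big),\qquad x\in[0,1],\quad v\in\R^3,
\end{equation}
with prescribed inflow
\begin{equation}\label{BC}
f(0,v)=f_L(v)\quad(v_1>0),\qquad f(1,v)=f_R(v)\quad(v_1<0).
\end{equation}
Here $\nu\in(-1/2,1)$ is a fixed parameter and $\tau=\kappa(1-\nu)$, where $\kappa$ is the Knudsen number. A velocity distribution $f$ has the macroscopic fields
\begin{align*}
\rho&=\int f\,dv,& \rho U&=\int fv\,dv,\\
\rho\Theta&=\int f\,(v-U)\otimes(v-U)\,dv,& 3T&=\operatorname{tr}\Theta.
\end{align*}
They determine the temperature tensor $\TT=(1-\nu)T\,Id+\nu\Theta$ and the Gaussian
\[
\M(f)=\frac{\rho}{\sqrt{\det(2\pi\TT)}}\exp\Big(-\frac12(v-U)^{\top}\TT^{-1}(v-U)\Big),
\]
with the convention $\M(0)=0$. Holway \cite{Holway} proposed this model to correct the Prandtl number of the BGK model \cite{BGK}, which is the case $\nu=0$. Its $H$-theorem was proved in \cite{ALPP}.

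For the BGK model, Ukai \cite{Ukai} constructed solutions in a slab with large data by a Schauder argument. Bang and Yun \cite{BY}, motivated by Ghomeshi's work on the Boltzmann equation \cite{Gh}, proved existence and uniqueness for \eqref{ESBGK}--\eqref{BC} when $\tau$ is large. Their method has since been carried over to relativistic, quantum and reactive models \cite{HY,BaeY,KLY}. The closest later work is that of Brull and Yun \cite{BrY}, which covers mixed boundary conditions and $\nu=-1/2$. The collision frequency there is constant, so it does not contain the theorem of \cite{BY}, and its basic integral estimate is the one from \cite{BY}.

We apply Banach's theorem to the same map, in the same metric, as \cite{BY}. Two changes remove most of the estimates.

The first is the choice of solution space. In \cite{BY}, a nonlinear moment inequality, which keeps the temperature positive, is part of the definition of the space. Propagating it requires a separate bound for the tangential momentum and a hypothesis on the data. We require instead that $f$ lie above the damped inflow data. This linear condition is preserved automatically, and it implies the moment inequality by the formula for a variance as a double integral.

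The second is that we estimate at fixed velocity, using the differential equation. The image of $f$ is a weighted average of the inflow value and of Gaussians, and the Gaussians have total weight at most $p(v)=1-e^{-a_u/(\tau|v_1|)}$, where $a_u$ bounds the density. The difference of two images solves an equation of the same form with zero inflow, so it carries the same factor $p(v)$. This replaces both the three-region splitting and series expansion of \cite[Lemma 4.3]{BY} and the four separate difference estimates of \cite[Proposition 5.2]{BY}.

The remaining ingredients are known, and we reprove them. Lower bounds obtained by discarding the gain term, and Lipschitz estimates for the local equilibrium, are found in Perthame and Pulvirenti \cite{PP}. The comparison of $\TT$ with $T$ is from \cite{Yun}. The variance formula is classical; for a recent use of a variance identity to bound a BGK temperature from below, see \cite{Lee}. Our Lemma \ref{Gaussian} corresponds to \cite[Lemma 3.3 and Proposition 5.1]{BY}. It rests on the same mean value argument, with compactness in place of the computation of derivatives.

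\subsection{Notations}
\begin{itemize}
\item Integrals without a domain are over $\R^3$. The null set $\{v_1=0\}$ is ignored.
\item $L^1_2$ is the space of functions $h(v)$ with $\|h\|=\int|h|(1+|v|^2)\,dv<\infty$.
\item Suprema and infima in $x$ are essential ones, and $L^\infty([0,1];L^1_2)$ has the metric $d(f,g)=\sup_x\|f(x,\cdot)-g(x,\cdot)\|$.
\item $\rho_f$ is the density of $f$, and $f_{LR}=f_L1_{v_1>0}+f_R1_{v_1<0}$.
\end{itemize}

Section 2 states the theorem. Section 3 introduces the solution space and proves three lemmas. Invariance is shown in Section 4 and contractivity in Section 5, where the proof is completed.

\section{Main result}
We keep the constants of \cite{BY}:
\begin{equation}\label{quantities}
\begin{aligned}
a_u&=2\int f_{LR}\,dv,& c_u&=2\int f_{LR}|v|^2dv,\\
a_\ell&=\int e^{-\frac{a_u}{\tau|v_1|}}f_{LR}\,dv,\qquad& c_\ell&=\int e^{-\frac{a_u}{\tau|v_1|}}f_{LR}|v|^2dv,\\
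a_s&=\int\frac{f_{LR}}{|v_1|}\,dv,& c_s&=\int\frac{f_{LR}}{|v_1|}|v|^2dv.
\end{aligned}
\end{equation}

\begin{definition}
A mild solution of \eqref{ESBGK}--\eqref{BC} is a function $f\in L^1([0,1];L^1_2)$ with $f=\Phi(f)$, where for $v_1>0$
\begin{equation}\label{plus}
\Phi(f)(x,v)=e^{-\frac{1}{\tau|v_1|}\int_0^x\rho_f}f_L(v)
+\int_0^x\frac{\rho_f(y)}{\tau|v_1|}e^{-\frac{1}{\tau|v_1|}\int_y^x\rho_f}\M(f)(y,v)\,dy,
\end{equation}
and for $v_1<0$
\begin{equation}\label{minus}
\Phi(f)(x,v)=e^{-\frac{1}{\tau|v_1|}\int_x^1\rho_f}f_R(v)
+\int_x^1\frac{\rho_f(y)}{\tau|v_1|}e^{-\frac{1}{\tau|v_1|}\int_x^y\rho_f}\M(f)(y,v)\,dy.
\end{equation}
\end{definition}

\begin{theorem}\label{Main}
Fix $\nu\in(-1/2,1)$. Let $f_{LR}\ge0$ satisfy
\begin{equation}\label{data}
f_{LR}\in L^1_2,\qquad |v_1|^{-1}f_{LR}\in L^1_2,
\end{equation}
and, for some $\gamma_\ell>0$,
\begin{equation}\label{gamma}
\Big(\int_{v_1>0}e^{-\frac{a_u}{\tau|v_1|}}f_L|v_1|\,dv\Big)
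\Big(\int_{v_1<0}e^{-\frac{a_u}{\tau|v_1|}}f_R|v_1|\,dv\Big)>\gamma_\ell.
\end{equation}
There is $K>0$, determined by $a_u,c_u,a_s,c_s,\gamma_\ell$ and the fixed $\nu$, with the following property. If $\tau>K$, then \eqref{ESBGK}--\eqref{BC} has exactly one mild solution $f\ge0$ such that
\begin{equation}\label{upper}
\int f\,dv\le a_u,\qquad\int f|v|^2dv\le c_u
\end{equation}
on $[0,1]$. This solution also satisfies
\begin{equation}\label{lower}
\begin{gathered}
\int f\,dv\ge a_\ell,\qquad\int f|v|^2dv\ge c_\ell,\\
\Big(\int f\,dv\Big)\Big(\int f|v|^2dv\Big)-\Big|\int fv\,dv\Big|^2\ge4\gamma_\ell.
\end{gathered}
\end{equation}
\end{theorem}

\begin{remark}
(1) This contains \cite[Theorem 2.2]{BY}, where the constants are likewise computed for fixed $\nu$. That theorem assumes in addition that $\int_{\R^2}f_{LR}v_i\,dv_2dv_3=0$ for $i=2,3$. It has the last inequality of \eqref{lower} in the weaker form with $\int fv_1dv$ and $\gamma_\ell$ in place of $\int fv\,dv$ and $4\gamma_\ell$. Its uniqueness class is smaller, since the lower bounds are imposed on it too.

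\noindent(2) The constant $K$ does not involve $a_\ell$ or $c_\ell$, which vary with $\tau$, and the left side of \eqref{gamma} increases with $\tau$. So if \eqref{gamma} holds at some $\tau_0$, the theorem applies to all $\tau>\max\{\tau_0,K\}$.
\end{remark}

Bang and Yun ask whether the second condition in \eqref{data}, which excludes Maxwellian inflow, is intrinsic. For constant collision frequency it is already absent from \cite{BrY}. A by-product of our proof is that it can be dropped for \eqref{ESBGK} as well, if $K$ may depend on the whole of $f_{LR}$. This is not needed for Theorem \ref{Main}.

\begin{corollary}[of the proof]\label{general}
Let $0\le f_{LR}\in L^1_2$ have positive mass. There is $K>0$, depending only on $f_{LR}$, such that for all $\nu\in[-1/2,1)$ and $\tau>K$ there is exactly one mild solution $f\ge0$ satisfying \eqref{upper}.
\end{corollary}

\section{Fixed point set-up}
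Assume \eqref{data} and \eqref{gamma}, and put
\[
p(v)=1-e^{-\frac{a_u}{\tau|v_1|}}\in[0,1].
\]
Let $D$ be the set of $h\in L^1_2$ with the following two properties:
\begin{itemize}
\item $(\mathcal A)$ \ $h\ge(1-p)f_{LR}$;
\item $(\mathcal B)$ \ $\int h\,dv\le a_u$ and $\int h|v|^2dv\le c_u$.
\end{itemize}
It is closed in $L^1_2$ and contains $f_{LR}$. Therefore
\[
\Omega=\big\{f\in L^\infty([0,1];L^1_2)\ \big|\ f(x,\cdot)\in D\text{ for a.e. }x\big\}
\]
is a nonempty complete metric space under $d$. The first two lemmas involve only the variable $v$, and the third only the variable $x$.

\begin{lemma}\label{fields}
Every $h\in D$ satisfies \eqref{lower}. Moreover, there is $R\ge1$, depending only on $a_u,c_u,\gamma_\ell,\nu$, such that the fields of every $h\in D$ satisfy
\begin{equation}\label{box}
R^{-1}\le\rho\le R,\qquad|U|\le R,\qquad R^{-1}Id\le\TT\le R\,Id.
\end{equation}
\end{lemma}
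\begin{proof}
Integrating $(\mathcal A)$ gives the first two bounds in \eqref{lower}. For the third, expand the square to see that
\[
3\rho^2T=\rho\int h|v|^2dv-\Big|\int hv\,dv\Big|^2=\frac12\iint|v-w|^2h(v)h(w)\,dv\,dw.
\]
Keep only the pairs with $v_1w_1<0$, for which $|v-w|^2\ge(|v_1|+|w_1|)^2\ge4|v_1||w_1|$. By $(\mathcal A)$ and \eqref{gamma},
\[
3\rho^2T\ge4\Big(\int_{v_1>0}h|v_1|\,dv\Big)\Big(\int_{v_1<0}h|v_1|\,dv\Big)\ge4\gamma_\ell.
\]
This proves \eqref{lower}. Since $\rho\le a_u$ and $\rho(|U|^2+3T)\le c_u$ by $(\mathcal B)$, it also gives
\[
\rho\ge\frac{4\gamma_\ell}{c_u},\qquad T\ge\frac{4\gamma_\ell}{3a_u^2},\qquad|U|^2+3T\le\frac{c_u^2}{4\gamma_\ell}.
\]
Finally, $\Theta\ge0$ has trace $3T$, so its eigenvalues lie in $[0,3T]$. Those of $\TT$ then lie between $(1-\nu)T$ and $(1+2\nu)T$, and \eqref{box} follows.
\end{proof}

\begin{lemma}\label{Gaussian}
There is a function $\mu(v)=Ce^{-|v|^2/(8R)}$, with $C$ depending only on $R,a_u,c_u$, such that for all $h,k\in D$ and $v\in\R^3$,
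\[
0\le\M(h)\le\mu,\qquad|\M(h)-\M(k)|\le\|h-k\|\,\mu.
\]
\end{lemma}
\begin{proof}
Below, $C$ denotes constants depending only on $R,a_u,c_u$. The triples $z=(\rho,U,\TT)$ that satisfy \eqref{box}, with $\TT$ any symmetric matrix, form a compact convex set $Z$. Write the Gaussian with parameters $z$ as $e^{q_z(v)}$, where
\[
q_z(v)=\ln\rho-\tfrac12\ln\det(2\pi\TT)-\tfrac12(v-U)^\top\TT^{-1}(v-U).
\]
This is a quadratic polynomial in $v$ whose coefficients are smooth in $z$ near $Z$. Hence $|\nabla_zq_z|\le C(1+|v|^2)$ on $Z$. Also $q_z\le C-|v|^2/(4R)$, because $\TT^{-1}\ge R^{-1}Id$ and $|v-U|^2\ge\frac12|v|^2-R^2$. Thus
\[
e^{q_z(v)}+|\nabla_ze^{q_z(v)}|\le Ce^{-|v|^2/(8R)}\qquad(z\in Z).
\]
By the mean value theorem on $Z$, it remains to check that $h\mapsto z$ is $C$-Lipschitz on $D$. Since $U=\rho^{-1}\int hv\,dv$ and $\Theta=\rho^{-1}\int h\,v\otimes v\,dv-U\otimes U$, the entries of $z$ are polynomials in $\rho^{-1}$ and the moments of $h$ of order at most two. On $D$, these moments are bounded by $a_u+c_u$ and are $1$-Lipschitz, while $\rho^{-1}$ is bounded by $R$ and is $R^2$-Lipschitz. Sums and products of bounded Lipschitz functions are Lipschitz, and the constants are uniform in $\nu$ because $|\nu|\le1$.
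\end{proof}

The last lemma is the maximum principle. The \emph{inflow end} is $x=0$ if $v_1>0$ and $x=1$ if $v_1<0$.

\begin{lemma}\label{average}
Fix $v$, and let $\rho,S\in L^\infty(0,1)$ with $0\le\rho\le a_u$. Let $u$ be absolutely continuous on $[0,1]$, take the value $b$ at the inflow end, and solve
\[
\tau v_1u'=\rho\,(S-u)\quad\text{a.e.}
\]
Then for each $x$ there are $m\in[0,p(v)]$ and $s\in[\inf S,\sup S]$ such that
\[
u(x)=(1-m)b+ms.
\]
\end{lemma}
\begin{proof}
Replacing $x$ by $1-x$ if necessary, assume $v_1>0$. Fix $x$ and let $E(y)=\exp\big(-\frac1{\tau v_1}\int_y^x\rho\big)$. The equation says that $(Eu)'=E'S$, so
\[
u(x)=E(0)\,b+\int_0^xE'(y)S(y)\,dy.
\]
The weight $E'$ is nonnegative, and its integral is $m=1-E(0)\le p(v)$.
\end{proof}

We can now choose $K$. The only quantity that has to be small is
\[
\varepsilon=\|p\,(\mu+f_{LR})\|.
\]
From $1-e^{-t}\le\min\{1,t\}\le\sqrt t$ we get
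\[
\varepsilon\le\sqrt{\frac{a_u}{\tau}}\,\big\||v_1|^{-1/2}\mu\big\|+\frac{a_u}{\tau}(a_s+c_s),
\]
and the norm on the right is finite because $|v_1|^{-1/2}$ is locally integrable. So there is $K$, depending only on $a_u,c_u,a_s,c_s,\gamma_\ell,\nu$, such that $\tau>K$ implies
\begin{equation}\label{small}
\varepsilon\le\frac12\min\Big\{a_u,\ c_u,\ \frac1{1+R}\Big\}.
\end{equation}

\section{$\Phi$ maps $\Omega$ into itself}
Let $f\in\Omega$ and fix $v$. Both $\rho_f$ and $\M(f)(\cdot,v)$ are bounded, and \eqref{plus}--\eqref{minus} are the variation of constants formulas for
\begin{equation}\label{ODE}
\tau v_1\partial_x\Phi(f)=\rho_f\big(\M(f)-\Phi(f)\big),\qquad\Phi(f)=f_{LR}(v)\ \text{at the inflow end}.
\end{equation}
That is, $\Phi(f)(\cdot,v)$ is the absolutely continuous solution of \eqref{ODE}.

\begin{proposition}\label{invariant}
Assume \eqref{small}, and let $f\in\Omega$. Then for every $x\in[0,1]$,
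\begin{equation}\label{sandwich}
(1-p)f_{LR}\le\Phi(f)(x,\cdot)\le f_{LR}+p\mu,
\end{equation}
and $\Phi(f)(x,\cdot)\in D$. In particular, $\Phi(f)\in\Omega$.
\end{proposition}
\begin{proof}
Lemma \ref{average} with $b=f_{LR}(v)\ge0$ and $S=\M(f)\in[0,\mu(v)]$ gives \eqref{sandwich}. The left inequality is $(\mathcal A)$. The right inequality gives $(\mathcal B)$:
\[
\int\Phi(f)\,dv\le\frac{a_u}2+\varepsilon\le a_u,\qquad\int\Phi(f)|v|^2dv\le\frac{c_u}2+\varepsilon\le c_u.\qedhere
\]
\end{proof}

\section{$\Phi$ is a contraction on $\Omega$}
\begin{proposition}\label{contraction}
Assume \eqref{small}. Then $d(\Phi(f),\Phi(g))\le\frac12d(f,g)$ for all $f,g\in\Omega$.
\end{proposition}
\begin{proof}
Fix $v$ and subtract the equations \eqref{ODE} for $f$ and $g$. The difference $u=\Phi(f)-\Phi(g)$ vanishes at the inflow end and solves $\tau v_1u'=\rho_f(S-u)$, where
\[
S=\M(f)-\M(g)+\frac{\rho_f-\rho_g}{\rho_f}\big(\M(g)-\Phi(g)\big).
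\]
By Lemma \ref{Gaussian}, $|\M(f)-\M(g)|\le\mu\,d(f,g)$. By \eqref{box}, $|\rho_f-\rho_g|/\rho_f\le R\,d(f,g)$. By Lemma \ref{Gaussian} and \eqref{sandwich}, both $\M(g)$ and $\Phi(g)$ lie in $[0,\mu+f_{LR}]$. So Lemma \ref{average} with $b=0$ gives
\[
|\Phi(f)-\Phi(g)|\le p\,\sup_x|S|\le(1+R)\,p\,(\mu+f_{LR})\,d(f,g).
\]
Integrating against $(1+|v|^2)\,dv$, we obtain
\[
d(\Phi(f),\Phi(g))\le(1+R)\,\varepsilon\,d(f,g)\le\tfrac12d(f,g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\tau>K$. By Propositions \ref{invariant} and \ref{contraction} and Banach's theorem, $\Phi$ has exactly one fixed point $f$ in $\Omega$. It is a nonnegative mild solution. Its representative $\Phi(f)$ lies in $D$ for every $x$, so it satisfies \eqref{upper} and, by Lemma \ref{fields}, \eqref{lower}.

Conversely, let $g\ge0$ be a mild solution satisfying \eqref{upper}, which is $(\mathcal B)$. Dropping the nonnegative second terms in \eqref{plus}--\eqref{minus} and using $\rho_g\le a_u$ gives $(\mathcal A)$. Hence $g\in\Omega$, and $g=f$.
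\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
The proof of existence and uniqueness used \eqref{gamma} and $\nu>-1/2$ only to get \eqref{box}. It used the second condition in \eqref{data} only to get \eqref{small}. We recover these two bounds.

For $\tau\ge1$, every $h\in D$ dominates $h_0=e^{-a_u/|v_1|}f_{LR}$. Thus $\rho\ge\int h_0\,dv>0$, and $|U|^2+\operatorname{tr}\Theta\le c_u/\rho$ is bounded. For a unit vector $\xi$, the variance formula gives
\[
\rho^2\,\xi^\top\Theta\xi\ge\frac12\iint\big(\xi\cdot(v-w)\big)^2h_0(v)h_0(w)\,dv\,dw.
\]
The right side is continuous in $\xi$, and it is positive because hyperplanes are null sets (compare \cite[Lemma 2.1]{JP}). So the eigenvalues $\theta_1,\theta_2,\theta_3$ of $\Theta$ lie in a compact subinterval of $(0,\infty)$ determined by $f_{LR}$. As in \cite{ALPP}, the eigenvalues of $\TT$ are the convex combinations
\[
\frac{1+2\nu}3\theta_i+\frac{1-\nu}3(\theta_j+\theta_k),\qquad\{i,j,k\}=\{1,2,3\},
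\]
so they lie in the same interval. This proves \eqref{box} with $R$, and hence $\mu$, depending only on $f_{LR}$. Finally, $0\le p\le1$ and $p\to0$ pointwise as $\tau\to\infty$. By dominated convergence $\varepsilon\to0$, which gives \eqref{small} for large $\tau$.
\end{proof}

\end{document}
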